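# Percolation on self-dual hypergraphs: exact generators with two probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study self-dual hypergraphs whose hyperedges have any number $k$ of boundary vertices and are filled with independent bonds. For $k=4$, Damavandi and Ziff solved the self-duality conditions numerically, using generators with three distinct probabilities, and asked whether two or one could suffice. We show that two suffice for every $k$. For $k=4$ we give an explicit 12-bond generator with probabilities $1/2$ and $\sqrt3-1$. We also give a closed-form solution with $k(k-1)/2$ bonds and prove that no solution has fewer. Finally, we show that the connection probabilities of the solutions fill a region of the largest dimension that the self-duality conditions allow. Every one of these generators is exactly critical on any periodic self-dual hypergraph. The case of a single probability remains open.

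## 1. Introduction

Most exactly known percolation thresholds in two dimensions come from duality. The star-triangle transformation gives the thresholds of the triangular and honeycomb lattices [1]. Its generalization solves any lattice formed by placing a three-vertex generator in a self-dual hypergraph, because self-duality is then a single equation [2–4]. Bollobás and Riordan [5] proved that self-duality implies criticality for hyperedges of every size.

For larger hyperedges the difficulty is to find self-dual generators made of independent bonds. An isotropic four-edge must satisfy three equations, and the number of equations grows exponentially with $k$. The obvious correlated solution, in which all or none of the vertices are connected, cannot even be approximated by independent bonds [6].

Damavandi and Ziff [7] found five numerical solutions for $k=4$. Their generators have 12 bonds, 16 bonds, or 8 bonds and a site, and each uses three distinct probabilities. They closed by asking for generators with two distinct probabilities, or with one. We know of no later progress on this question, and of no earlier isotropic solution with independent bonds for $k\ge5$.

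Here we prove the following for every $k\ge2$.

- There is a self-dual generator with $k(k-1)/2$ bonds and closed-form probabilities (Theorem 1), and none with fewer bonds (Theorem 2).
- There is a planar self-dual generator with at most two distinct bond probabilities (Theorem 3).
- The solutions fill an open subset of the space of self-dual connection probabilities. Every point of this subset with algebraic coordinates is attained with two probabilities (Theorem 4).

Theorem 1 applies a known idea, Baxter's $Z$-invariance on rhombus tilings [8], with the isoradial percolation weights used in [9]. Galashin [10] obtained the corresponding self-dual point of the Ising model from a regular polygon. The isoradial method was set aside in [7] as inapplicable to these lattices, but only the generator needs to be isoradial. Theorem 2 uses the reduction theory of circular planar graphs [11, 12]. The proof of Theorem 3 starts from a construction of Wilhelm and Bruck [13], and that of Theorem 4 uses a symmetrization argument of Sussmann [14].

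We give the definitions in Section 2 and the self-duality conditions in Section 3. Section 4 derives the critical points, Section 5 reduces the number of probabilities, Section 6 analyses the set of all solutions, and Section 7 concludes.

## 2. Definitions

A *$k$-generator* is a finite graph drawn without crossings in a disc, with boundary vertices $A_1,\dots,A_k$ in order on the circle. Its bonds are open independently, with probabilities in $(0,1)$. Multiple bonds are allowed.

Put a dual boundary vertex $A_i^*$ between $A_i$ and $A_{i+1}$. Mark one point in each of the $2k$ gaps of the cyclic sequence $A_1,A_1^*,A_2,\dots,A_k^*$, and number these points $1,\dots,2k$. In any configuration, the interfaces between open clusters and dual clusters join the marked points in pairs by noncrossing arcs. This pairing is the *link pattern*. It determines, and is determined by, the partition of the $A_i$ into clusters. It also determines the dual partition of the $A_i^*$.

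The *law* of a generator is the vector of probabilities of all link patterns. For $k=4$ we call the boundary vertices $A,B,C,D$ and follow the notation of [7]:

$$
\begin{aligned}
P_1&=P[A|B|C|D], & P_2&=P[AB|C|D], & P_3&=P[ABC|D],\\
P_4&=P[ABCD], & P_5&=P[AC|B|D], & P_6&=P[AB|CD].
\end{aligned}
$$

## 3. Self-duality conditions

The dihedral group $\Gamma$ of order $4k$ acts on the marked points. Half of its elements permute the $A_i$, and the other half exchange the $A_i$ with the $A_i^*$. We call a law, or its generator, *self-dual* if the law is invariant under $\Gamma$.

The term thus includes isotropy of the connection probabilities, although the graph itself need not be symmetric. For $k=4$ it means that the law is isotropic and satisfies the conditions of [5, 7],

$$
P_1=P_4,\qquad P_2=P_3,\qquad P_5=P_6. \tag{1}
$$

Normalization then reads $2P_1+8P_2+4P_5=1$.

In a self-dual generator, "all connected" has the same positive probability as "none connected". The boundary vertices therefore lie in one component of the graph.

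**Proposition 1.** *Let $H$ be a self-dual plane hyperlattice in the sense of [5]. For each hyperedge size $k\ge2$ choose a self-dual $k$-generator, and place copies of it periodically in the $k$-edges of $H$. The resulting bond model is critical. If all bond probabilities of the generators are raised, there is an infinite cluster. If all are lowered, the cluster size has an exponential tail.*

*Proof.* An isomorphism from $H$ to its dual preserves the size of each hyperedge, and preserves or reverses its cyclic order. By $\Gamma$-invariance it carries the model to the dual model.

Theorem 2.1 of [5] compares such a self-dual model with other periodic models on $H$. A model percolates if it gives strictly larger probability to every nontrivial increasing set of partitions in every hyperedge. It has exponential decay if it gives every such set strictly smaller probability.

A nontrivial increasing set of partitions occurs when all bonds are open and fails when all are closed. Its probability therefore increases strictly when all bond probabilities do. ∎

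This applies in particular to the two hypergraphs of [7].

## 4. Derivation of the critical points

### 4.1. Hyperedges of any size

For $0<\phi<\pi$ put

$$
\xi(\phi)=\frac{\sin(\phi/3)}{\sin((\pi+\phi)/3)}. \tag{2}
$$

Since $\sin(\phi/3)+\sin((\pi-\phi)/3)=\sin((\pi+\phi)/3)$, we have $\xi(\pi-\phi)=1-\xi(\phi)$.

Tile a regular $2k$-gon of unit side by unit rhombi, one for each pair of side directions. Colour the vertices of the tiling black and white alternately. In each rhombus, join the two black vertices by a bond of probability $\xi(\phi)$, where $\phi$ is the angle of the rhombus at those vertices. The $k$ black corners of the polygon are the boundary vertices.

**Theorem 1.** *This generator is self-dual. It has $k(k-1)/2$ bonds, with probabilities among $\xi(j\pi/k)$, $1\le j<k$.*

*Proof.* We first show that the law does not depend on the tiling. Any two tilings are related by flips, each of which retiles a hexagon made of three rhombi [15]. A flip exchanges a triangle of bonds $x_i=\xi(\phi_i)$, where $\phi_1+\phi_2+\phi_3=\pi$, with a star of bonds $1-x_i$. These have the same connection probabilities when [1]

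$$
x_1+x_2+x_3-x_1x_2x_3=1. \tag{3}
$$

With $t_i=\cot(\phi_i/3)$ we have $(1-x_i)/x_i=(\sqrt3\,t_i-1)/2$, and (3) becomes

$$
\sqrt3\,(t_1t_2t_3-t_1-t_2-t_3)=t_1t_2+t_1t_3+t_2t_3-1 .
$$

This is the addition formula for $\cot\big((\phi_1+\phi_2+\phi_3)/3\big)=1/\sqrt3$. So flips preserve the law.

Next, the interfaces can be described without the colours. In each rhombus they form two arcs, which cut off two opposite corners. The corners of angle $\phi$ are cut off with probability $1-\xi(\phi)$, whether they are black or white.

An element $g\in\Gamma$ therefore carries the law of a tiling $T$ to the law of the tiling $gT$. These two laws are equal. ∎

### 4.2. Four-edges

Let $u_1,\dots,u_4$ be unit vectors at angles $0,\pi/4,\pi/2,3\pi/4$. One tiling of the octagon has black corners $A=0$, $B=u_1+u_2$, $C=u_1+\dots+u_4$ and $D=u_3+u_4$, and one internal black vertex $X=u_2+u_3$. Its six bonds are:

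| bonds | probability |
|---|---|
| $AB,\ AX,\ AD$ | $a=\xi(\pi/4)=2-\sqrt3$ |
| $XB,\ XD$ | $\xi(\pi/2)=1/2$ |
| $XC$ | $b=\xi(3\pi/4)=\sqrt3-1$ |

Here $a+b=1$ and $b^2=2a$. The partitions $BC|A|D$ and $AC|B|D$ each arise from a single configuration, of probability $b^4/4$ and $ab^3/4$ respectively. Theorem 1 and normalization give

$$
P_1=P_4=\frac{10\sqrt3-17}{2},\qquad P_2=P_3=7-4\sqrt3,\qquad P_5=P_6=\frac{11\sqrt3-19}{2}. \tag{4}
$$

These are approximately $0.160254$, $0.071797$ and $0.026279$.

### 4.3. The minimum number of bonds

**Theorem 2.** *Every self-dual $k$-generator has at least $k(k-1)/2$ bonds.*

*Proof.* Discard components with no boundary vertex, so that the graph is connected. Its medial graph has one crossing for each bond. Going straight through every crossing divides the medial graph into *strands*, whose ends are the marked points. A bond configuration amounts to a choice of one of the two smoothings at each crossing.

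By [11, 12], the graph can be reduced by star-triangle moves, series and parallel reductions, and deletion of loops and dangling bonds. In the reduced graph no strand is closed, no strand crosses itself, and two strands cross at most once. These moves do not increase the number of bonds. They also preserve the set $S$ of link patterns of positive probability. We may therefore assume that the graph is reduced, and we use only that $S$ is invariant under rotation by one step.

Let $I$ be an interval of marked points. Write $c(I)$ for the number of strands with exactly one end in $I$. Write $r(I)$ for the largest number of arcs with exactly one end in $I$, over all patterns in $S$. Then

$$
c(I)\le r(I). \tag{5}
$$

To see this, orient the $c(I)$ strands away from $I$ and the other strands arbitrarily. Smooth every crossing in the way that respects the orientation. Each resulting arc runs from a source to a sink, and $I$ contains $c(I)$ more sources than sinks. This proves (5).

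Let $m\le k$ be the least cyclic distance between the two ends of a strand, and suppose that $m<k$. Take a strand $\gamma$ from $i$ to $i+m$, and let $I=\{i,\dots,i+m\}$. By minimality, the other $m-1$ points of $I$ lie on strands that leave $I$, and each of these crosses $\gamma$ once. Any other strand crosses $\gamma$ an even number of times, hence not at all. A curve running just outside $\gamma$ thus separates $I$ from the other marked points and meets the medial graph $m-1$ times. Hence $r(I)\le m-1$.

By rotation invariance and (5), every interval $J$ of $m+1$ points has $c(J)\le m-1$. So $J$ contains both ends of some strand, and by minimality these are the endpoints of $J$. Every point $j$ is then joined both to $j+m$ and to $j-m$, which is impossible for $m<k$.

Therefore $m=k$, and all $k$ strands join opposite points. Every two of them cross, which gives $k(k-1)/2$ bonds. ∎

## 5. Generators with two probabilities

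The *reliability* of a 2-generator is the probability that its two boundary vertices are connected. Replacing a bond of probability $x$ by a 2-generator of reliability $x$ preserves both planarity and the law.

### 5.1. Four-edges

In Section 4.2 we have $a=b\cdot b\cdot\frac12$. Replace each of $AB$, $AX$ and $AD$ by a path of three bonds with probabilities $b$, $b$ and $\frac12$. The result has **seven bonds of probability $\sqrt3-1$ and five of probability $1/2$**. Its law is (4), so it satisfies (1) exactly.

### 5.2. Hyperedges of any size

For general $k$ we use the following lemma in place of the identity $a=b^2/2$.

**Lemma 1.** *For any finite set of real algebraic numbers in $(0,1)$ there is an algebraic $y\in(0,1)$ such that each of them is the reliability of a 2-generator with bond probabilities $1/2$ and $y$.*

*Proof.* Let the numbers lie in a field $K\subset\mathbb R$ of degree $d$ over $\mathbb Q$. For $y$ still to be chosen, let $\mathcal R$ be the set of reliabilities obtainable from $1/2$ and $y$.

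*Step 1: operations on $\mathcal R$.* Series and parallel connection show that $\mathcal R$ is closed under $xx'$ and $1-(1-x)(1-x')$. In particular it is closed under $x\mapsto x/2$ and $x\mapsto(1+x)/2$. It therefore contains every dyadic rational in $(0,1)$, as in [13].

We can also add. Take the Wheatstone bridge with boundary vertices $A,B$ and internal vertices $X,Y$. Give $AX$ probability $x$, give $YB$ probability $x'$, and give $AY$, $XB$ and $XY$ probability $1/2$. At $(x,x')=(0,0),(1,0),(0,1),(1,1)$ the reliability is $\frac18,\frac12,\frac12,\frac78$. It is affine in each variable, so it equals

$$
\tfrac12+\tfrac38\left[(x-\tfrac12)+(x'-\tfrac12)\right].
$$

Fix $s$ with $2^s\ge d+1$. Nest the bridge $s$ times, and set all but $d+1$ of its $2^s$ inputs to $1/2$. This shows that, if $\eta$ is a sum of $d+1$ elements of $\mathcal R$, then

$$
F(\eta):=\tfrac12+\left(\tfrac38\right)^s\left(\eta-\tfrac{d+1}{2}\right)\in\mathcal R. \tag{6}
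$$

*Step 2: reduction to sums.* The interval $J=F((0,1))$ lies in $(0,1)$ and does not depend on $y$. Let $z$ be one of the given numbers. Either $z\in J$, or there is a dyadic $c\in(0,1)$ such that $z=cu$ or $z=1-c(1-u)$ with $u\in J\cap K$. In the first case put $u=z$.

In every case $u\in\mathcal R$ implies $z\in\mathcal R$. By (6), it suffices to write each of the finitely many numbers $\eta=F^{-1}(u)\in K\cap(0,1)$ as a sum of $d+1$ elements of $\mathcal R$.

*Step 3: choice of $y$.* Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $K$ in $\mathbb C$, with $\sigma_1$ the inclusion. Since $K$ is dense in $K\otimes\mathbb R$, it has an element close to $4$ whose images under $\sigma_2,\dots,\sigma_d$ are close to $-1$. A positive integer multiple of this element is an algebraic integer $\theta>0$ with

$$
\theta>2|\sigma_i\theta|,\qquad \operatorname{Re}\sigma_i\theta<0\qquad(i\ge2).
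$$

No other embedding agrees with $\sigma_1$ on $\theta$, so $K=\mathbb Q(\theta)$.

Choose a positive integer $L$ with $L\eta\in\mathbb Z[\theta]$ for all our numbers $\eta$. Choose $M\in\mathbb Z$ so that $w=2^{-M}L\theta$ lies in $(1,2]$, and put

$$
y=1/w .
$$

The conjugates $w_i=\sigma_iw$ with $i\ge2$ satisfy $|w_i|<1$ and $\operatorname{Re}w_i<0$.

*Step 4: the sum.* Let $n\ge d$, let $\delta\in(0,1)$ be dyadic, and put $\zeta=w^n(\eta-\delta)$. Then $\zeta\in L^{d-1}\mathbb Z[\frac12][\theta]$, which lies in the $\mathbb Z[\frac12]$-span of $1,w,\dots,w^{d-1}$. So $\zeta=\sum_{j<d}c_jw^j$ with dyadic $c_j$, and

$$
\eta=\delta+\sum_{j=0}^{d-1}c_j\,y^{\,n-j}. \tag{7}
$$

It remains to choose $n$ and $\delta$ so that every $c_j$ lies in $(0,1)$.

The polynomial $\sum_jc_jt^j$ takes the value $\sigma_i\zeta$ at $t=w_i$, and its coefficients depend continuously on these $d$ values. The polynomial of degree less than $d$ with values $(1,0,\dots,0)$ is

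$$
\ell(t)=\prod_{i\ge2}\frac{t-w_i}{w-w_i}.
$$

Its coefficients are all positive, because the $w_i$ lie in the left half-plane and are closed under complex conjugation. Fix $\epsilon>0$ so small that the coefficients of $\epsilon\ell$ lie in $(0,1)$.

For $i\ge2$ we have $|\sigma_i\zeta|\le|w_i|^n(|\sigma_i\eta|+1)$, which tends to zero uniformly in $\delta$. Take $n$ large, and then take a dyadic $\delta\in(0,1)$ sufficiently close to $\eta-\epsilon w^{-n}$. The values $\sigma_i\zeta$ are then as close as we like to $(\epsilon,0,\dots,0)$, so $0<c_j<1$ for all $j$. By Step 1, all $d+1$ terms of (7) lie in $\mathcal R$. ∎

**Theorem 3.** *For every $k\ge2$ there is an algebraic number $y_k\in(0,1)$ and a self-dual $k$-generator in which every bond has probability $1/2$ or $y_k$.*

*Proof.* The probabilities $\xi(j\pi/k)$ of Theorem 1 are algebraic. Apply Lemma 1 to them, and replace each bond by the corresponding 2-generator. ∎

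Applying the lemma to several sizes at once, we see that every self-dual plane hyperlattice carries an exactly critical bond model with two probabilities.

### 5.3. One probability

For the law (4), two is the least possible number of probabilities.

**Proposition 2.** *No generator whose bonds all have the same probability has the law (4).*

*Proof.* Suppose that one does, with $m$ bonds of probability $p$. As a function of a uniform bond probability $t$, the difference $P_4-P_1$ increases strictly from $-1$ to $1$ on $[0,1]$. Substituting $t=v/(1+v)$ and multiplying by $(1+v)^m$ gives a monic integer polynomial in $v$. It has constant term $-1$ and exactly one positive root. Hence $v_0=p/(1-p)$ is an algebraic unit with no other positive conjugate.

Since $P_2=7-4\sqrt3$ is an integer polynomial in $p$, the field $\mathbb Q(v_0)$ contains $\sqrt3$ and has even degree. So $v_0$ has an even number of real conjugates, of which an odd number are negative. Its norm is therefore $-1$.

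Taking the norm in two steps, through $\mathbb Q(\sqrt3)$, gives integers $i,j$ with $i^2-3j^2=-1$. This is impossible modulo 3. ∎

## 6. Further analysis of the set of solutions

The five solutions in [7] lie very close to a line in the $(P_1,P_2)$ plane. One might suspect that independence of the bonds imposes an exact relation beyond self-duality. The next theorem rules this out for every $k$.

Let $V$ be the real vector space with the link patterns as basis. Let $\Sigma(v)$ be the sum of the coordinates of $v$, and let $V_0=\ker\Sigma$.

**Theorem 4.** *There is a self-dual law $v^*$ with a neighbourhood in the hyperplane $\Sigma=1$ in which every vector is the law of a $k$-generator. Each vector of this neighbourhood with algebraic coordinates is the law of a generator with at most two distinct probabilities.*

The self-dual laws of generators thus fill an open subset of the space of all $\Gamma$-invariant laws. That space has dimension one less than the number of $\Gamma$-orbits of link patterns, which gives dimension 2 for $k=4$.

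### 6.1. Adding bonds at the boundary

For $i$ modulo $2k$, let $e_i$ be the Temperley–Lieb operator on $V$. It joins $i$ to $i+1$, and joins their former partners to each other. It fixes a pattern that already contains the arc $(i,i+1)$. The operators $e_i$ are idempotent, non-adjacent ones commute, and $e_ie_{i\pm1}e_i=e_i$.

Put $X_i=e_i-1$. For $s>0$,

$$
\exp(sX_i)=(1-x)+x\,e_i,\qquad x=1-\mathrm e^{-s}.
$$

This operator takes laws of generators to laws of generators. For one parity of $i$, it adds a bond of probability $x$ between neighbouring boundary vertices. For the other, it attaches a bond of probability $1-x$ to a boundary vertex and makes the free end the new boundary vertex.

Let $\mathfrak g$ be the Lie algebra generated by the $X_i$.

**Lemma 2.** *For every $h\in V_0$, the operator $v\mapsto\Sigma(v)h$ belongs to $\mathfrak g$.*

*Proof.* If $T\in\mathfrak g$ and $e$ is one of the $e_i$, then

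$$
(1-e)Te=\tfrac12\big([e,[e,T]]-[e,T]\big)\in\mathfrak g. \tag{8}
$$

Put $T_1=e_1$. For $1\le r<k$ write $f=e_{2r-1}$, $e=e_{2r}$, $g=e_{2r+1}$, and define

$$
T_{r+1}=(1-g)(1-f)\,e\,T_r\,g .
$$

We claim that $T_r\in\mathfrak g$ for $r\ge2$. By (8), it suffices to show inductively that $(1-f)eT_r\in\mathfrak g$. For $r=1$ this operator is $(1-e_1)X_2e_1$, which lies in $\mathfrak g$ by (8). For $r\ge2$ we have $fT_r=0$ and $T_rf=T_r$, and hence $T_ref=T_r$. Therefore

$$
(1-f)eT_r=T_r+(1-f)[e,T_r]f\in\mathfrak g .
$$

The operator $T_r$ caps the first $2r$ points in adjacent pairs and inserts in their place a fixed combination $h_r$ of patterns on $2r$ points. Explicitly, $h_1=(12)$ and $h_{r+1}=(1-g)(1-f)eh_r'$, where $h_r'$ is $h_r$ with the arc $(2r+1,2r+2)$ appended. In particular,

$$
h_2=(14)(23)-(12)(34),\qquad T_kv=\Sigma(v)h_k .
$$

For $r\ge2$ we have $gh_r'=h_r'$ and $fh_r'=0$, so $gfeh_r'=fgegh_r'=0$. It follows that

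$$
eh_{r+1}=e(1-f-g)eh_r'=-eh_r'.
$$

Thus capping the points $2r$ and $2r+1$ turns $h_{r+1}$ into $-h_r$. A sequence of caps therefore turns $h_k$ into $\pm h_2$.

Let $U$ be the space of $h\in V_0$ for which $h\Sigma\in\mathfrak g$. It contains $h_k$. It is invariant under every $e_i$, because $[X_i,h\Sigma]=(X_ih)\Sigma$.

Every planar pairing of two rows of $2k$ points is a product of the $e_i$ [16]. We may therefore cap $h_k$ down to $\pm h_2$ and then insert any arcs that do not cover the four remaining points. So $U$ contains $\pi-\pi'$ whenever $\pi'$ arises from the pattern $\pi$ by the following move. Take an outermost arc $(i_1i_4)$ and an arc $(i_2i_3)$ directly beneath it, and replace them by $(i_1i_2)(i_3i_4)$.

This move decreases the total length of the arcs, and it is available unless $\pi=(12)(34)\cdots$. Hence $U$ contains all differences of patterns, and $U=V_0$. ∎

### 6.2. Proof of Theorem 4

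Let $v_0$ be the self-dual law of Theorem 1. By Lemma 2 there are iterated brackets $B_1,\dots,B_N$ such that the vectors $B_j(X)v_0$ form a basis of $V_0$. Let $d_j$ be the degree of $B_j$, and let $n=\max_jd_j$.

Let $\mathfrak f$ be the free nilpotent Lie algebra of step $n$ on $Y_1,\dots,Y_{2k}$. Regard it as a group under the Baker–Campbell–Hausdorff product $*$. The group $\Gamma$ acts on $\mathfrak f$ by permuting the $Y_i$ as it permutes the $e_i$. A *word* is a map

$$
W(s)=(s_1Y_{i_1})*\cdots*(s_mY_{i_m}),\qquad s\in(0,\infty)^m .
$$

Call $Z\in\mathfrak f$ *regular* if $Z=W(s)$ for some word $W$ that is a submersion at $s$.

*Regular elements exist.* This is Krener's argument [17]. Take a word and a point at which the rank is largest among all words. The local image is a submanifold. Each left-invariant field $Y_i$ is tangent to it, since otherwise appending a short factor would raise the rank. Their brackets are then tangent too, so the rank is $\dim\mathfrak f$.

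*Some regular element is $\Gamma$-invariant.* This is Sussmann's argument [14]. Products and $\Gamma$-images of regular elements are regular. Suppose that a regular element is $Z=Z_0+Z_1$, where $Z_0$ is invariant and $Z_1$ has only terms of degree at least $r$. This holds for $r=1$ with $Z_0=0$. The product of all the $\gamma Z$, $\gamma\in\Gamma$, in any order, is

$$
4kZ_0+\sum_{\gamma\in\Gamma}\gamma Z_1+(\text{terms of degree at least }r+1),
$$

because every nonzero bracket involves some $\gamma Z_1$. The first two terms are invariant, so the hypothesis holds for $r+1$. After $n$ steps we obtain an invariant regular element $Z$.

*Passing to laws.* Choose a word $W$ and a smooth map $s(Y)$, defined near $Y=0$, with $W(s(Y))=Z+Y$. For $Y\in\mathfrak f$, let $Y^\epsilon$ be the operator obtained by substituting $\epsilon X_i$ for $Y_i$. The Baker–Campbell–Hausdorff formula gives, uniformly for $Y$ near $0$,

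$$
\prod_{j=1}^m\exp\big(\epsilon s_j(Y)X_{i_j}\big)=\exp(Z^\epsilon+Y^\epsilon)+O(\epsilon^{n+1}). \tag{9}
$$

Take $Y=\sum_j\epsilon^{\,n+1/2-d_j}\,t_jB_j$, with $t$ in the closed unit ball of $\mathbb R^N$. This tends to $0$ with $\epsilon$. Applying the left side of (9) to $v_0$ gives the law $v(t)$ of a generator, and $v(t)$ is continuous in $t$. Since $Z^\epsilon=O(\epsilon)$,

$$
v(t)=\exp(Z^\epsilon)v_0+\epsilon^{\,n+1/2}\Big(\sum_jt_jB_j(X)v_0+O(\epsilon^{1/2})\Big),
$$

where the error lies in $V_0$ and is uniform in $t$.

Fix a sufficiently small $\epsilon$. By Brouwer's fixed point theorem, the laws $v(t)$ cover a neighbourhood of $v^*=\exp(Z^\epsilon)v_0$ in the hyperplane $\Sigma=1$. The operator $Z^\epsilon$ commutes with $\Gamma$, so $v^*$ is self-dual.

Finally, the law of a fixed graph is an integer polynomial in its bond probabilities. The real algebraic numbers form a real closed field. So an algebraic law that is attained on a graph is also attained there with algebraic probabilities in $(0,1)$. Lemma 1 reduces these to two. ∎

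## 7. Conclusions

The self-duality conditions can be solved exactly with independent bonds for hyperedges of every size. The least number of bonds is $k(k-1)/2$, two distinct probabilities always suffice, and the solutions form a family of full dimension. For four-edges, six bonds are enough, and so are twelve bonds with probabilities $1/2$ and $\sqrt3-1$. By Proposition 1, each solution gives an exact critical point on every self-dual plane hyperlattice.

This settles the two-probability part of the question in [7]. We have not settled the one-probability part. Proposition 2 excludes the law (4), but not the other laws supplied by Theorem 4. It would also be interesting to find the boundary of the region of self-dual laws, and so to explain why the known solutions for $k=4$ lie in such a thin part of the $(P_1,P_2)$ plane.

## References

1. M. F. Sykes and J. W. Essam, Exact critical percolation probabilities for site and bond problems in two dimensions, *J. Math. Phys.* **5** (1964) 1117.
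2. R. M. Ziff and C. R. Scullard, Exact bond percolation thresholds in two dimensions, arXiv:cond-mat/0610813.
3. L. Chayes and H. K. Lei, Random cluster models on the triangular lattice, *J. Stat. Phys.* **122** (2006) 647.
4. J. C. Wierman and R. M. Ziff, Self-dual planar hypergraphs and exact bond percolation thresholds, *Electron. J. Combin.* **18** (2011) P61.
5. B. Bollobás and O. Riordan, Percolation on self-dual polygon configurations, in *An Irregular Mind*, Bolyai Soc. Math. Stud. **21** (2010) 131; arXiv:1001.4674.
6. N. Gladkov and A. Zimin, Bond percolation does not simulate site percolation, arXiv:2404.08873.
7. O. K. Damavandi and R. M. Ziff, Percolation on hypergraphs with four-edges, arXiv:1506.06125.
8. R. J. Baxter, Solvable eight-vertex model on an arbitrary planar lattice, *Phil. Trans. R. Soc. A* **289** (1978) 315.
9. G. R. Grimmett and I. Manolescu, Bond percolation on isoradial graphs: criticality and universality, *Probab. Theory Relat. Fields* **159** (2014) 273.
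10. P. Galashin, A formula for boundary correlations of the critical Ising model, arXiv:2010.13345.
11. Y. Colin de Verdière, I. Gitler and D. Vertigan, Réseaux électriques planaires II, *Comment. Math. Helv.* **71** (1996) 144.
12. E. B. Curtis, D. Ingerman and J. A. Morrow, Circular planar graphs and resistor networks, *Linear Algebra Appl.* **283** (1998) 115.
13. D. Wilhelm and J. Bruck, Stochastic switching circuit synthesis, *Proc. IEEE Int. Symp. Information Theory* (2008).
14. H. J. Sussmann, A general theorem on local controllability, *SIAM J. Control Optim.* **25** (1987) 158.
15. R. Kenyon, Tiling a polygon with parallelograms, *Algorithmica* **9** (1993) 382.
16. L. H. Kauffman, An invariant of regular isotopy, *Trans. Amer. Math. Soc.* **318** (1990) 417.
17. A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, *SIAM J. Control* **12** (1974) 43.
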